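\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Steklov eigenfunction bounds by energy estimates]{An elementary proof of the pointwise bounds for Steklov eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski and Toth used analytic microlocal analysis to show that the Steklov eigenfunctions of a compact real-analytic manifold decay exponentially away from the boundary. We give a short proof of their theorem in a stronger form, with the optimal power of the eigenvalue and the optimal curvature term in the decay rate. The proof is an Agmon estimate in which the weight is a function of the boundary Laplacian. Analyticity enters only through Cauchy estimates for commutators of differential operators.
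\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact Riemannian manifold of dimension $n+1$. Write $M=\partial\Omega$ and let $\nu$ be the outward unit normal. The Dirichlet-to-Neumann (DtN) operator $\mathcal D$ sends $f\in C^\infty(M)$ to the normal derivative of its harmonic extension. If $h^{-1}>0$ is an eigenvalue of $\mathcal D$ with normalized eigenfunction $\phi_h$, the associated \emph{Steklov eigenfunction} $u_h\in C^\infty(\Omega)$ solves
\begin{equation}\label{steklov}
\Delta_g u_h=0\ \text{ in }\Omega,\qquad h\partial_\nu u_h=u_h=\phi_h\ \text{ on }M,\qquad \|\phi_h\|_{L^2(M)}=1.
\end{equation}
Near $M$ we use Fermi coordinates $x=(t,x')\in[0,t_0]\times M$, in which $t=d_{\partial\Omega}(x)$ and $g=dt^2+g_t$. The symbol $Q$ of the second fundamental form and the least principal curvature $\kappa$ are given by
$$|\xi'|^2_{g_t}=|\xi'|_{g_0}^2+2tQ(x',\xi')+O(t^2|\xi'|^2),\qquad \kappa=\inf_{S^*M}Q.$$

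Hislop and Lutzer \cite{HL} proved that $u_h=O(h^\infty)$ in the interior and conjectured exponential decay for analytic data. Polterovich, Sher and Toth \cite{PST} obtained exponential decay on surfaces. For real-analytic $(\Omega,g)$ and $M$ of any dimension, Galkowski and Toth \cite[Theorem 1]{GT} proved that for each $\delta>0$,
\begin{equation}\label{GTbound}
|\partial_x^\alpha u_h(x)|\le C_{\alpha,\delta}\,h^{-\frac n2+\frac14-|\alpha|}\exp\Big(-\frac{t+(\frac\kappa2-\frac32-\delta)t^2}{h}\Big),\qquad t<\e_0(\Omega,g,\delta).
\end{equation}
Their argument uses FBI transforms, weighted estimates on Grauert tubes, an analytic parametrix for the Poisson operator, and a separate analysis at the zero section.

We know of no other proof of \eqref{GTbound}. Helffer and Kachmar \cite{HK} deduce exponential decay for Robin problems from it. Daud\'e, Helffer and Nicoleau \cite{DHN} treat warped products. For smooth metrics, Wang and Zhang \cite{WZ} bound $|u_h|$ by $Ch^{-\frac{n-1}2}e^{-cG(t)/h}+O(h^\infty)$ for any $c<1$, where $G(t)=t+\frac\kappa2t^2+O(t^3)$. See \cite{GT2,WZ} for lower bounds and \cite{CGGS} for a survey.

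We prove \eqref{GTbound} by an energy method, which also removes the term $-\frac32$ and gains a factor $h^{1/4}$.

\begin{theo}\label{mainthm}
Let $(\Omega^{n+1},g)$ be compact and real-analytic, with real-analytic boundary. For every $\delta>0$ there is $\e_0=\e_0(\Omega,g,\delta)>0$ such that all solutions of \eqref{steklov} satisfy, for every multi-index $\alpha$,
\begin{equation}\label{mainbound}
|\partial_x^\alpha u_h(x)|\le C_{\alpha,\delta}\,h^{-\frac{n-1}2-|\alpha|}\,e^{-\rho(t)/h},\qquad t=d_{\partial\Omega}(x)<\e_0,
\end{equation}
where $C_{\alpha,\delta}$ does not depend on $h$ and
\begin{equation}\label{rho}
\rho(t)=t+\Big(\frac\kappa2-\delta\Big)t^2.
\end{equation}
\end{theo}

\begin{rem}
Apart from standard $H^2$ and Schauder estimates, the only result we quote is H\"ormander's bound \eqref{hormander} for spectral clusters on a smooth closed manifold. It enters in the last step and serves only to fix the power of $h$. We do not reprove the phase space estimates \cite[Theorems 2 and 3]{GT}, which we do not need. Nor do we treat the variant of \eqref{GTbound}, remarked on in \cite{GT}, in which $Q$ is minimized over a single fibre.
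\end{rem}

\subsection{The ball -- sharpness of Theorem \ref{mainthm}}
Let $\Omega=B(0,R)\subset\R^{n+1}$, so that $\kappa=1/R$. If $\phi_h$ is a zonal harmonic of degree $k$, then $h=R/k$. On the radius through its pole,
$$|u_h|\asymp h^{-\frac{n-1}2}\Big(1-\frac tR\Big)^{R/h}=h^{-\frac{n-1}2}\exp\Big(-\frac{t+\frac\kappa2t^2+O(t^3)}h\Big).$$
So neither the power of $h$ in \eqref{mainbound} nor the coefficient $\frac\kappa2$ in \eqref{rho} can be improved in general.

\subsection{Spectral estimates}
We measure frequency with the boundary Laplacian $\Delta_M\le0$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(M,g_0)$, and set
$$P=1-\Delta_M,\qquad A=P^{1/2}\ge1,\qquad \Pi_j=\mathbf 1_{[j,j+1)}(A),\quad j=1,2,\dots.$$
Our weights are the operators $e^{sA}$. To keep them bounded we truncate at a level $N\geq 1$, and write
$$A_N=\min(A,N),\qquad B^{(s)}=e^{sA_N}Be^{-sA_N}.$$
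No constant below depends on $N$. The only consequence of analyticity that we use is the following.

\begin{theo}\label{conjthm}
Let $B$ be a differential operator of order $m\le2$ on $M$ with real-analytic coefficients. There are $s_0,C>0$ such that
\begin{equation}\label{conj}
\|A^{\sigma}(B^{(s)}-B)A^{-\sigma-m}\|\le C|s|,\qquad |s|\le s_0,\quad|\sigma|\le1.
\end{equation}
If $B=B(t)$ has coefficients analytic on $[0,t_0]\times M$, then $s_0$ and $C$ can be taken independent of $t$.
\end{theo}

From this we deduce that on each hypersurface parallel to $M$, the eigenfunction has the expected size and is exponentially localized at frequency $h^{-1}$. Define $\omega(t,x')>0$ by $d\mathrm{vol}_{g_t}=\omega^2\,d\mathrm{vol}_{g_0}$.

\begin{theo}\label{clusterthm}
In the setting of Theorem \ref{mainthm}, put $v(t)=(\omega u_h)(t,\cdot)$. There are $\e,c,C>0$, depending only on $\Omega,g,\delta$, such that
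\begin{equation}\label{cluster}
\|\Pi_jv(t)\|\le Ce^{-c|j-h^{-1}|}\,e^{-\rho(t)/h},\qquad 0\le t\le\e,\quad j\ge1,\quad h\le1.
\end{equation}
\end{theo}

\subsection{Sketch of the proof of Theorem \ref{mainthm}}
In the collar $v''=L(t)v$, where $L(t)\ge\rho'(t)^2A^2-C$. A scalar Agmon weight cannot give decay at the rate $h^{-1}$, since the bottom of the spectrum of $L(t)$ does not grow with $h^{-1}$. The weight $e^{a(t)A}$ with $|a'|\le\rho'$ asks each frequency to decay only at its own rate, and by Theorem \ref{conjthm} the lower bound for $L(t)$ survives conjugation by this weight. Agmon's identity then bounds $e^{sA}v(T)$ in terms of $e^{(s-\rho(T))A}\phi_h$. The case $T=0$ of the same estimate shows that $e^{sA}\phi_h$ has half of its mass at frequencies $h^{-1}+O(1)$, which forces $\|e^{sA}\phi_h\|\le Ce^{s/h}$. Using both signs of $s$ gives \eqref{cluster}, and summing over $j$ gives \eqref{mainbound}.

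Several of the ideas are borrowed. The plan of localizing the boundary data in frequency and then following them inward is that of \cite{GT}, and the energy identity is Agmon's \cite{Ag}. Exponential frequency weights with a varying exponent are used by Foias and Temam \cite{FT} and, for harmonic extensions over a flat base, by Alazard, Burq and Zuily \cite{ABZ}.

Theorem \ref{conjthm} rests on the exponential decay of $\Pi_jB\Pi_k$ in $|j-k|$, which is a known phenomenon. Greilhuber and Speciel \cite{GS}, following Zelditch \cite{Ze}, derive such decay for triple products of eigenfunctions from Boutet de Monvel's theorem on Grauert tubes. Charron and Pagano \cite{CP} obtain it without microlocal analysis when one frequency exceeds a large multiple of the others. We give a direct proof, using nested balls as in \cite{MN,KN} and iterated commutators in the spirit of \cite{Ne}.

\subsection{Outline of the paper}
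Theorems \ref{conjthm}, \ref{clusterthm} and \ref{mainthm} are proved in sections \ref{s:conj}, \ref{s:energy} and \ref{s:pointwise}, respectively. Section \ref{s:conj} concerns only the closed manifold $M$, and the later sections use it only through \eqref{conj}.

\section{Conjugation by exponential weights: Proof of Theorem \ref{conjthm}}\label{s:conj}

Fix finitely many analytic charts on $M$, each defined near $\{|x|\le2\}\subset\R^n$, whose unit balls cover $M$.

\subsection{Derivatives of spectral clusters}
We need Bernstein's inequality with control of the constant in the number of derivatives.

\begin{lem}\label{bernstein}
There is $C>0$ such that in each chart, for $k\le j$ and $f\in\Ran\Pi_k$,
$$\|\partial^\alpha f\|_{L^2(|x|<1)}\le C(Cj)^{|\alpha|}\|f\|,\qquad|\alpha|\le j.$$
\end{lem}

\begin{proof}
For $0\le l\le j$ let $U_l=\{|x|<2-l/j\}$, and let $K_l$ be the supremum of $\|\partial^\alpha f\|_{L^2(U_l)}$ over $|\alpha|\le l$ and unit vectors $f\in\Ran\Pi_k$. Then $K_0\le C$ and $K_1\le Cj$.

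Let $l\ge2$ and $|\alpha|\le l-2$. Take a cutoff supported in $U_{l-1}$, equal to $1$ on $U_l$, whose first and second derivatives are $O(j)$ and $O(j^2)$. The $H^2$ estimate for $P$, applied to the cutoff times $\partial^\alpha f$, gives
$$\|\partial^\alpha f\|_{H^2(U_l)}\le C\big(\|P\partial^\alpha f\|_{L^2(U_{l-1})}+jK_{l-1}+j^2K_{l-2}\big).$$
Write $P\partial^\alpha f=\partial^\alpha Pf+[P,\partial^\alpha]f$. Since $Pf\in\Ran\Pi_k$, the first term has norm at most $(j+1)^2K_{l-2}$. By Leibniz's rule, the second contains at most $C\binom{|\alpha|}{i}\le Cj^i/i!$ terms in which $i\ge1$ derivatives fall on a coefficient of $P$. By analyticity each of these has norm at most $C^i\,i!\,K_{l-i}$. Hence, for some $C_0\geq1$,
$$K_l\le\sum_{i=1}^l(C_0j)^iK_{l-i},$$
and $K_l\le C(2C_0j)^l$ follows by induction on $l$.
\end{proof}

\subsection{Off-diagonal decay}

\begin{lem}\label{offdiag}
For $B$ as in Theorem \ref{conjthm} there are $c,C>0$ such that
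$$\|\Pi_jB\Pi_k\|\le C\max(j,k)^m\,e^{-c|j-k|},\qquad j,k\ge1.$$
\end{lem}

\begin{proof}
Passing to the adjoint if necessary, assume $j\ge k$, and put $r=j-k-1$. Since $\|B\Pi_k\|\le Ck^m$, we may assume that $r$ is large. Let $B_0=B$ and $B_\ell=[P,B_{\ell-1}]$, and consider $1\le\ell\le r$. Each commutator raises the order by at most one, so $B_\ell$ has order at most $\ell+m\le j$. In a chart,
$$B_\ell=\sum_{|\alpha|\le\ell+m}b_\alpha(x)\frac{\partial^\alpha}{\alpha!},\qquad b_\alpha(x)=B_\ell\big[(\cdot-x)^\alpha\big](x).$$

For $|x|\le1$, the coefficients of $P$ and $B$ are holomorphic and uniformly bounded on the polydisc about $x$ of some fixed radius $r_0\le1$. On that polydisc $|(z-x)^\alpha|\le1$. Expand $B_\ell$ into $2^\ell$ signed products of $\ell+1$ factors, each equal to $P$ or $B$. If the radius is reduced by $r_0/(\ell+1)$ at each factor, Cauchy's inequality shows that each factor multiplies the supremum by at most $C(\ell+1)^2$. Thus
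$$|b_\alpha(x)|\le2^\ell\big(C(\ell+1)^2\big)^{\ell+1}\le(C'\ell^2)^\ell.$$
By Lemma \ref{bernstein} and the inequality $j^{|\alpha|}\le(j/\ell)^{\ell+m}\ell^{|\alpha|}$, there is $C_1\ge1$ with
\begin{equation}\label{upper}
\|B_\ell\Pi_k\|\le C(C'\ell^2)^\ell\Big(\frac j\ell\Big)^{\ell+m}\sum_\alpha\frac{(C\ell)^{|\alpha|}}{\alpha!}\le j^m(C_1\ell j)^\ell,
\end{equation}
because the sum over all $\alpha$ equals $e^{nC\ell}$.

On the other hand, any operator $Y=\Pi_jY\Pi_k$ satisfies
$$\|[P,Y]\|\ge\|PY\|-\|YP\|\ge\big(j^2-(k+1)^2\big)\|Y\|\ge rj\|Y\|.$$
Applying this $\ell$ times and using \eqref{upper},
$$\|\Pi_jB\Pi_k\|\le(rj)^{-\ell}\|\Pi_jB_\ell\Pi_k\|\le j^m(C_1\ell/r)^\ell.$$
For $\ell=\lfloor r/(eC_1)\rfloor$ the right side is at most $j^me^{-\ell}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjthm}]
Subtracting the constant $\theta=\min(k,N)$ from $A_N$ does not change $B^{(s)}$. We have $|A_N-\theta|\le|j-k|+1$ on $\Ran\Pi_j$ and $|A_N-\theta|\le1$ on $\Ran\Pi_k$. Expanding the exponentials gives
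$$\|\Pi_j(B^{(s)}-B)\Pi_k\|\le\big(e^{|s|(|j-k|+2)}-1\big)\|\Pi_jB\Pi_k\|.$$
Both $j/k$ and $k/j$ are at most $1+|j-k|$. So for $|s|\le c/2$, Lemma \ref{offdiag} yields
$$\|\Pi_jA^\sigma(B^{(s)}-B)A^{-\sigma-m}\Pi_k\|\le C|s|\,(1+|j-k|)^4e^{-c|j-k|/2}.$$
This is summable in $j-k$, and \eqref{conj} follows from Schur's test. The constants depend on $B$ only through $r_0$ and the bounds for the extended coefficients of $B$ and $B^*$. These are uniform for an analytic family $B(t)$.
\end{proof}

\section{Weighted energy estimates: Proof of Theorem \ref{clusterthm}}\label{s:energy}

Write $\lambda=h^{-1}\ge1$, $u=u_h$ and $\phi=\phi_h$, and denote $\partial_t$ by a prime. Treating real and imaginary parts separately, we take all functions to be real. Constants may depend on $\Omega$, $g$ and $\delta$.

\subsection{The equation in the collar}
Since $\Delta_g=\omega^{-2}\partial_t\,\omega^2\partial_t+\Delta_{g_t}$, the function $v=\omega u$ satisfies $v''=L(t)v$ with $L(t)=-\omega\Delta_{g_t}\omega^{-1}+\omega''/\omega$. Fermi coordinates are analytic and $\omega(0,\cdot)=1$. So \eqref{steklov} gives
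\begin{equation}\label{ode}
v''=L(t)v=\big(A^2+V+tB(t)\big)v,\qquad v(0)=\phi,\qquad v'(0)=(q-\lambda)\phi.
\end{equation}
Here $V=\omega''(0,\cdot)-1$ and $q=\omega'(0,\cdot)$ are analytic functions on $M$, and $B(t)=(L(t)-L(0))/t$ is an analytic family of differential operators of order at most two. Theorem \ref{conjthm} applies to $V$, $q$ and $B(t)$ with a common $s_0$. The rest of $\Omega$ enters only through Green's formula:
\begin{equation}\label{green}
\langle v'(t),v(t)\rangle=\Big\langle\frac{\omega'}{\omega}v(t),v(t)\Big\rangle-\int_{\{d_{\partial\Omega}>t\}}|\nabla u|^2\le C\|v(t)\|^2.
\end{equation}

The principal symbol of $B(0)$ is $2Q$. One integration by parts gives, for $f\in C^\infty(M)$,
$$\langle B(0)f,f\rangle\ge2\int_MQ(x',df)-C\|Af\|\|f\|\ge(2\kappa-\delta)\|Af\|^2-C\|f\|^2.$$
By Theorem \ref{conjthm}, $\|V^{(s)}\|\le C$ and $\|A^{-1}(B(t)^{(s)}-B(0))A^{-1}\|\le C(t+|s|)$. Also $\rho'(t)^2=1+(2\kappa-4\delta)t+O(t^2)$. Hence there is $0<\tau_0\le\min(t_0,s_0,1)$ such that, for $0\le t\le\tau_0$ and $|s|\le\tau_0$,
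\begin{equation}\label{garding}
\langle L(t)^{(s)}f,f\rangle\ge\rho'(t)^2\|Af\|^2-C\|f\|^2,\qquad \tfrac34\le\rho'(t)\le2.
\end{equation}

\subsection{The Agmon estimate}

\begin{prop}\label{agmon}
There are $\tau\in(0,\tau_0]$ and $C>0$ with the following property. Given $0\le T\le\tau/4$ and $|s|\le\tau/4$, set
$$w(t)=e^{a(t)A_N}v(t),\qquad a(t)=\begin{cases}s-\rho(T)+\rho(t),&0\le t\le T,\\ s\,(\tau-t)/(\tau-T),&T\le t\le\tau.\end{cases}$$
Then
\begin{equation}\label{agmonbound}
\|A^{1/2}w(T)\|^2+\int_T^\tau\big(\|w'\|^2+\|Aw\|^2\big)\,dt\le C\lambda\|w(0)\|^2.
\end{equation}
\end{prop}

\begin{proof}
For the moment let $\tau\in(0,\tau_0]$ be arbitrary. The function $a$ is continuous, $|a|\le\tau$ and $a(\tau)=0$. On $(0,T)$ we have $a'=\rho'$. On $(T,\tau)$ we have $|a'|\le\frac13$, so $\rho'^2-a'^2\ge\frac14$.

Let $E(t)=\langle v',e^{2aA_N}v\rangle$. Since $e^{aA_N}v'=w'-a'A_Nw$, it follows from \eqref{ode}, \eqref{garding} and $\|A_Nw\|\le\|Aw\|$ that, for $t\ne T$,
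\begin{align*}
E'&=\langle L(t)^{(a)}w,w\rangle+\langle w'-a'A_Nw,\ w'+a'A_Nw\rangle\\
&\ge\|w'\|^2+(\rho'^2-a'^2)\|Aw\|^2-C\|w\|^2.
\end{align*}
By \eqref{green}, $E(\tau)\le C\|w(\tau)\|^2$. By the boundary condition in \eqref{ode} and Theorem \ref{conjthm},
$$-E(0)=\big\langle(\lambda-q^{(a(0))})w(0),w(0)\big\rangle\le(\lambda+C)\|w(0)\|^2.$$
Integrating $E'$, we obtain
$$\int_0^\tau\|w'\|^2dt+\frac14\int_T^\tau\|Aw\|^2dt\le\lambda\|w(0)\|^2+C_2\sup_{[0,\tau]}\|w\|^2,$$
with $C_2$ independent of $\tau$. Moreover $\sup\|w\|^2\le2\|w(0)\|^2+2\tau\int_0^\tau\|w'\|^2dt$. Now fix $\tau\le1/(4C_2)$, so that this last integral is absorbed on the left. This bounds the integral in \eqref{agmonbound}. Finally, since $A\ge1$,
\[
\|A^{1/2}w(T)\|^2=-\int_T^\tau\Big(\frac{\tau-t}{\tau-T}\langle Aw,w\rangle\Big)'dt\le C\int_T^\tau\big(\|w'\|^2+\|Aw\|^2\big)\,dt.\qedhere
\]
\end{proof}

\subsection{Concentration of the boundary data}

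\begin{prop}\label{boundary}
For $|s|\le\tau/4$ and $N\ge\lambda$, we have $\|e^{sA_N}\phi\|\le Ce^{s\lambda}$.
\end{prop}

\begin{proof}
Take $T=0$ in Proposition \ref{agmon}. Then $a=s\chi$ with $\chi(t)=1-t/\tau$, and $\psi:=w(0)=e^{sA_N}\phi$. By \eqref{ode},
$$\big(\chi\,e^{sA_N-tA}(v'+Av)\big)'=e^{sA_N-tA}\big(\chi'(v'+Av)+\chi(V+tB(t))v\big).$$
Factor $e^{sA_N-tA}=S(t)e^{aA_N}$, where $S(t)=e^{-t(A-sA_N/\tau)}$ satisfies $0\le S(t)\le e^{-tA/2}$. Integrating over $[0,\tau]$ and using the boundary condition gives
\begin{equation}\label{duhamel}
(\lambda-A)\psi=q^{(s)}\psi+\int_0^\tau S(t)\big(F_0(t)+tAF_1(t)\big)\,dt,
\end{equation}
where
$$F_0=\chi'\,(w'-a'A_Nw+Aw)+\chi V^{(a)}w,\qquad F_1=\chi A^{-1}B(t)^{(a)}w.$$
Theorem \ref{conjthm} shows that
$$\|F_0\|+\|F_1\|\le C(\|w'\|+\|Aw\|),\qquad \|A^{1/2}q^{(s)}\psi\|\le C\|A^{1/2}\psi\|.$$
Apply Cauchy--Schwarz in $t$ on each eigenspace of $A$. For every eigenvalue $\mu$ we have $\mu\int_0^\infty(1+t^2\mu^2)e^{-t\mu}dt=3$, and so
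$$\Big\|A^{1/2}\int_0^\tau S(t)(F_0+tAF_1)\,dt\Big\|^2\le3\int_0^\tau\big(\|F_0\|^2+\|F_1\|^2\big)\,dt.$$
Both terms on the right of \eqref{duhamel} are therefore controlled by \eqref{agmonbound}, and for some $C_3\ge1$,
\begin{equation}\label{quasimode}
\|A^{1/2}(A-\lambda)\psi\|^2\le C_3\lambda\|\psi\|^2.
\end{equation}

Let $R=4C_3$. If $\mu\ge1$ and $|\mu-\lambda|\ge R$, then $\mu|\mu-\lambda|\ge\max(\mu,|\mu-\lambda|)\ge\lambda/2$, and hence $\mu(\mu-\lambda)^2\ge2C_3\lambda$. By \eqref{quasimode}, these frequencies carry at most half of $\|\psi\|^2$. At the remaining frequencies $|A_N-\lambda|<R$, because $N\ge\lambda$. Thus
\[
\|\psi\|^2\le2\big\|\mathbf 1_{(\lambda-R,\lambda+R)}(A)\,e^{sA_N}\phi\big\|^2\le2e^{2|s|R}e^{2s\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{clusterthm}]
Let $b=\tau/8$, $\e=\tau/16$, $0\le T\le\e$ and $N\ge\max(\lambda,j+1)$. Then $0\le\rho(T)\le b$. Proposition \ref{agmon} with $s=\pm b$, followed by Proposition \ref{boundary} with $s=\pm b-\rho(T)$, gives
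$$\|A^{1/2}e^{\pm bA_N}v(T)\|\le C\lambda^{1/2}\|e^{(\pm b-\rho(T))A_N}\phi\|\le C\lambda^{1/2}e^{\pm b\lambda}e^{-\lambda\rho(T)}.$$
Project onto $\Ran\Pi_j$ and take $\pm$ to be the sign of $j-\lambda$. This yields
$$\|\Pi_jv(T)\|\le C(\lambda/j)^{1/2}e^{-b|j-\lambda|}e^{-\lambda\rho(T)}.$$
Since $\lambda/j\le1+|j-\lambda|$, we obtain \eqref{cluster} with $c=b/2$.
\end{proof}

\section{Pointwise decay in the collar: Proof of Theorem \ref{mainthm}}\label{s:pointwise}

\begin{proof}
Let $\e_0=\e/2$, with $\e$ from Theorem \ref{clusterthm}. A bounded interval contains finitely many eigenvalues of $\mathcal D$, each of finite multiplicity, and for these \eqref{mainbound} holds once $C_{\alpha,\delta}$ is large. So we may assume that $h=\lambda^{-1}$ is small, and in particular that $h<\e_0$.

H\"ormander's bound \cite{Ho} states that on any smooth closed Riemannian $n$-manifold,
\begin{equation}\label{hormander}
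\big\|\mathbf 1_{[\mu,\mu+1]}(\sqrt{-\Delta_M})\big\|_{L^2\to L^\infty}\le C(1+\mu)^{\frac{n-1}2},\qquad\mu\ge0.
\end{equation}
On $\Ran\Pi_j$ we have $j-1\le\sqrt{-\Delta_M}\le j+1$, so $\|\Pi_j\|_{L^2\to L^\infty}\le Cj^{\frac{n-1}2}$. Recall that $u_h=v/\omega$, and note that $j\le\lambda(1+|j-\lambda|)$. For $0\le t\le\e$, Theorem \ref{clusterthm} gives
\begin{equation}\label{sup}
|u_h(t,x')|\le Ce^{-\rho(t)/h}\sum_{j\ge1}j^{\frac{n-1}2}e^{-c|j-\lambda|}\le Ch^{-\frac{n-1}2}e^{-\rho(t)/h}.
\end{equation}
This is \eqref{mainbound} for $\alpha=0$.

For the derivatives, let $d_{\partial\Omega}(x)<\e_0$ and let $D$ be the part in $\{t\ge0\}$ of the coordinate ball of radius $h$ about $x$. After dilation by $h^{-1}$, the function $u_h|_D$ solves a uniformly elliptic equation whose coefficients are bounded in $C^\infty$, uniformly in $x$ and $h$. On the flat part of the boundary, if there is one, it satisfies the $h$-independent condition $\partial_tu+u=0$. The local interior and boundary Schauder estimates \cite{ADN} bound each derivative at the centre by the supremum of the solution. Undoing the dilation,
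$$|\partial_x^\alpha u_h(x)|\le C_\alpha h^{-|\alpha|}\sup_D|u_h|.$$
On $D$ we have $t\le\e$, and $\rho(t)/h$ differs from its value at $x$ by at most $2$. So \eqref{mainbound} follows from \eqref{sup}.
\end{proof}

\begin{thebibliography}{CGGS22}

\bibitem[ABZ20]{ABZ}
T.~Alazard, N.~Burq, and C.~Zuily.
\newblock Cauchy theory for the water waves system in an analytic framework.
\newblock arXiv:2007.08329, 2020.

\bibitem[ADN59]{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg.
\newblock Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I.
\newblock {\em Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem[Agm82]{Ag}
S.~Agmon.
\newblock {\em Lectures on exponential decay of solutions of second-order elliptic equations}.
\newblock Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[CGGS22]{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher.
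\newblock Some recent developments on the Steklov eigenvalue problem.
\newblock arXiv:2212.12528, 2022.

\bibitem[CP24]{CP}
P.~Charron and F.~Pagano.
\newblock On the concentration of the Fourier coefficients for products of Laplace--Beltrami eigenfunctions on real-analytic manifolds.
\newblock arXiv:2403.18663, 2024.

\bibitem[DHN21]{DHN}
T.~Daud\'e, B.~Helffer, and F.~Nicoleau.
\newblock Exponential localization of Steklov eigenfunctions on warped product manifolds: the flea on the elephant phenomenon.
\newblock arXiv:2103.13889, 2021.

\bibitem[FT89]{FT}
C.~Foias and R.~Temam.
\newblock Gevrey class regularity for the solutions of the Navier--Stokes equations.
\newblock {\em J. Funct. Anal.}, 87:359--369, 1989.

\bibitem[GS26]{GS}
J.~Greilhuber and R.~Speciel.
\newblock Inferring geometric structure from eigenfunction triple products.
\newblock arXiv:2611.03619, 2026.

\bibitem[GT19]{GT}
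J.~Galkowski and J.~A. Toth.
\newblock Pointwise bounds for Steklov eigenfunctions.
\newblock {\em J. Geom. Anal.}, 29(1):142--193, 2019. arXiv:1611.05363.

\bibitem[GT21]{GT2}
J.~Galkowski and J.~A. Toth.
\newblock Lower bounds for Steklov eigenfunctions.
\newblock arXiv:2112.11415, 2021.

\bibitem[HK21]{HK}
B.~Helffer and A.~Kachmar.
\newblock Semi-classical edge states for the Robin Laplacian.
\newblock arXiv:2102.07187, 2021.

\bibitem[HL01]{HL}
P.~D. Hislop and C.~V. Lutzer.
\newblock Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\R^d$.
\newblock {\em Inverse Problems}, 17(6):1717--1741, 2001.

\bibitem[H\"or68]{Ho}
L.~H\"ormander.
\newblock The spectral function of an elliptic operator.
\newblock {\em Acta Math.}, 121:193--218, 1968.

\bibitem[KN62]{KN}
T.~Kotake and M.~S. Narasimhan.
\newblock Regularity theorems for fractional powers of a linear elliptic operator.
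\newblock {\em Bull. Soc. Math. France}, 90:449--471, 1962.

\bibitem[MN57]{MN}
C.~B. Morrey and L.~Nirenberg.
\newblock On the analyticity of the solutions of linear elliptic systems of partial differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 10:271--290, 1957.

\bibitem[Nel59]{Ne}
E.~Nelson.
\newblock Analytic vectors.
\newblock {\em Ann. of Math. (2)}, 70:572--615, 1959.

\bibitem[PST15]{PST}
I.~Polterovich, D.~A. Sher, and J.~A. Toth.
\newblock Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces.
\newblock arXiv:1506.07600, 2015.

\bibitem[WZ24]{WZ}
X.~Wang and C.~Zhang.
\newblock A few sharp estimates of harmonic functions with applications to Steklov eigenfunctions.
\newblock arXiv:2412.13955, 2024.

\bibitem[Zel12]{Ze}
S.~Zelditch.
\newblock Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I.
\newblock In {\em Spectral geometry}, Proc. Sympos. Pure Math. 84, pages 299--339. Amer. Math. Soc., 2012.

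\end{thebibliography}

\end{document}
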